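\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\dd{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Far-from-equilibrium behaviour of a reversible reaction with
  diffusion: oscillations and global regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We consider one reversible mass action reaction of arbitrary order,
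  with constant diffusion coefficients and no catalysts. When the
  concentrations are held fixed on the boundary there is exactly one
  steady state. We prove that solutions need not approach it. For
  every reaction with at least three species on one side, such as
  $A_1+A_2+A_3 \rightleftharpoons A_4$, and every smooth bounded domain
  in dimension $d \geq 2$, there are coefficients and time-independent
  boundary data for which the steady state is unstable and generic
  solutions do not converge. For suitable rates there are
  time-periodic solutions. In the opposite direction, assume that the
  ratio of the diffusion coefficients is below a threshold which
  depends only on the domain. Then, for every reaction of every order,
  all solutions are global, classical and bounded, both in closed and
  in open vessels, and in the open case they converge exponentially to
  the steady state.
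\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The basic example of a chemical system with detailed balance is a
single reversible reaction
\begin{equation}
  \label{eq:reaction}
  \alpha_1 A_1 + \dots + \alpha_\ell A_\ell
  \ \underset{k_b}{\overset{k_f}{\rightleftharpoons}} \
  \alpha_{\ell+1} A_{\ell+1} + \dots + \alpha_I A_I ,
  \qquad 1 \leq \ell < I,
\end{equation}
in which no species appears on both sides. Call
$\gamma_i := \alpha_i$ for $i \leq \ell$ and $\gamma_i := -\alpha_i$
for $i > \ell$. If the species diffuse in a region
$\Omega \subseteq \R^d$, their concentrations $a_i = a_i(t,x)$ satisfy
\begin{equation}
  \label{eq:rd}
  \partial_t a_i = d_i \Delta a_i - \gamma_i R(a),
  \qquad
  R(a) := k_f \prod_{j \leq \ell} a_j^{\alpha_j}
  - k_b \prod_{j > \ell} a_j^{\alpha_j}.
\end{equation}
The vessel is \emph{closed} if
\begin{equation}
  \label{eq:neumann}
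  \nabla a_i \cdot \nu = 0 \quad \text{on } \partial\Omega,
  \qquad i = 1, \dots, I,
\end{equation}
where $\nu$ is the outer normal, and it is \emph{open} if reservoirs
impose time-independent values
\begin{equation}
  \label{eq:dirichlet}
  a_i = g_i(x) > 0 \quad \text{on } \partial\Omega,
  \qquad i = 1, \dots, I.
\end{equation}
The two main questions are whether solutions stay regular and whether
they relax to a steady state. The results closest to ours are these:

\begin{enumerate}
\item Cáceres and Cañizo \cite{CC} answered both questions positively
  for closed quadratic systems with detailed balance, in dimension
  $d \leq 4$, for data close to equilibrium in $L^2$. Tang \cite{Tang}
  extended this to complex balance and to other orders, depending on
  $d$.

\item For closed quadratic systems, regularity holds for large data in
  all dimensions \cite{Kanel, CGV, Souplet, FMT}.

\item For reactions of any order in a closed vessel there are global
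  renormalised solutions \cite{Fischer}, and they converge
  exponentially to equilibrium in $L^1$ \cite{FT, PSZ}. Global
  classical solutions are known for triangular systems \cite{Pierre}
  and for close diffusion coefficients \cite{CDF, FL, FLS, CMT}. The
  closeness required in those works depends on the order of the
  reaction. The general case is listed as open in \cite{AKT}. (It is
  claimed in the earlier preprint \cite{Kouachi}, which we do not
  use.)

\item In an open vessel the free energy is in general no longer a
  Lyapunov functional, and much less is known. Convergence has been
  proved for some two-species systems with equal diffusion
  coefficients \cite{CDH}. The classical examples of oscillations rely
  on a feedback in the kinetics, such as autocatalysis \cite{NP} or
  the heat released by the reaction \cite{LeeLuss, Aris}.
\end{enumerate}

Reaction \eqref{eq:reaction} has no feedback of this kind, since its
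rate can only decrease as it proceeds. We will see that its steady
state is unique for all boundary data, and that the linearised
operator never has a real nonnegative eigenvalue. One may therefore
expect the conclusion of \cite{CC}, that diffusion does not destroy
stability, to persist far from equilibrium.

Our first result is that it does not. Unequal diffusion alone can make
the reaction
\begin{equation}
  \label{eq:example}
  A_1 + A_2 + A_3 \rightleftharpoons A_4
\end{equation}
oscillate in a homogeneous, isothermal medium, in any smooth bounded
domain of dimension $d \geq 2$. The same is true of every reaction
with $\ell \geq 3$. The idea is the following. When the forward
reaction is fast, at each point one of the reactants is almost
exhausted, and the linearised system only depends on which one it is.
This is decided by the smallest of $\ell$ harmonic functions, so the
boundary data can produce essentially any pattern. With three
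reactants, suitable layered patterns respond to an oscillation of the
most mobile one with a phase lag large enough to amplify it.

Our second result says that close diffusion coefficients exclude both
oscillations and blow-up, with a threshold which \emph{does not depend
  on the reaction}. It is independent of the order, the number of
species, the rates and the data. The proof uses neither entropy nor
duality, but only the monotonicity of $R$ and a Hölder estimate in
time.

Section \ref{sec:prelim} contains the precise statements. In Section
\ref{sec:linearised} we study the linearised system and its limit as
$k_f \to \infty$, and in Section \ref{sec:limit} we show that this
limit can be unstable. The theorem on oscillations is proved in
Section \ref{sec:oscillations}. Section \ref{sec:close} deals with
close diffusion coefficients.

\section{Preliminaries and main results}
\label{sec:prelim}

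\paragraph{Notation.}

We write $G := (-\Delta)^{-1}$ for the inverse of the Dirichlet
Laplacian on $\Omega$, and $\|\cdot\|_p$ for the $L^p$ norm. Spaces
are complexified whenever we speak of eigenvalues. The letters $c, C$
stand for positive constants which may change from line to line.

\paragraph{Main assumptions.}

The following hypotheses are in force throughout.

\begin{hyp}
  \label{hyp:domain}
  The set $\Omega \subseteq \R^d$ is a bounded domain with
  $\mathcal{C}^\infty$ boundary.
\end{hyp}

\begin{hyp}
  \label{hyp:coefficients}
  The $\alpha_i$ are positive integers, the constants $d_i$, $k_f$,
  $k_b$ are positive, and the $g_i$ are smooth and positive.
\end{hyp}

\paragraph{Concept of solution.}

An initial condition $a_0$ is \emph{admissible} if it is continuous
and nonnegative on $\overline\Omega$ and, in the open case, equal to
$g$ on $\partial\Omega$. Admissible data form a complete metric space
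under the uniform distance. Each of them gives a unique maximal
classical solution, which is nonnegative, is smooth for $t > 0$, and
is global unless its $L^\infty$ norm blows up in finite time
\cite{Henry, Lunardi}.

In the variables $u_i := a_i/\gamma_i$ the system reads
\begin{equation}
  \label{eq:u}
  \partial_t u_i = d_i \Delta u_i - r(u),
  \qquad
  r(u) := R\big( (\gamma_1 u_1)_+, \dots, (\gamma_I u_I)_+ \big).
\end{equation}
Here $u_i \geq 0$ for $i \leq \ell$ and $u_i \leq 0$ for $i > \ell$.
All equations have the same reaction term, and \emph{$r$ is
  nondecreasing in each variable}.

\paragraph{Steady states.}

By Lemma \ref{lem:steady} below, the open system has a unique steady
state $a_\infty = a_\infty(x)$, which is positive. The linearisation
of \eqref{eq:u} around the corresponding $u_\infty$ is
\begin{equation}
  \label{eq:L}
  (\cL z)_i := d_i \Delta z_i - \sum_{j=1}^I \kappa_j z_j,
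  \qquad
  \kappa_j(x) := \frac{\partial r}{\partial u_j}(u_\infty(x)) > 0,
\end{equation}
with $z = 0$ on $\partial\Omega$. We fix $p > \max\{d,2\}$ and regard
$\cL$ as a sectorial operator with compact resolvent on
$(L^p(\Omega))^I$. Its eigenfunctions are smooth.

\paragraph{Main results.}

\begin{thm}[Oscillations]
  \label{thm:oscillations}
  Let $d \geq 2$, $\ell \geq 3$ and $N \geq 1$. There is $\eta > 0$,
  depending only on $\Omega$ and $N$, with the following property. If
  \begin{equation}
    \label{eq:separated}
    d_1 \leq \eta\, d_2, \qquad d_2 \leq \eta\, d_3,
  \end{equation}
  then there are positive boundary data $g$ such that, for every
  $k_b > 0$ and all sufficiently large $k_f$, the open system
  \eqref{eq:rd}, \eqref{eq:dirichlet} satisfies:
  \begin{enumerate}
  \item[(i)] The operator $\cL$ has at least $N$ distinct eigenvalues
    with positive real part.
  \item[(ii)] The admissible data whose solution is global and
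    converges uniformly as $t \to \infty$ form a meagre set.
  \item[(iii)] For some $\mu \in (0,1)$, the system with rate
    constants $\mu k_f$, $\mu k_b$ and the same $d_i$ and $g$ has a
    positive classical solution which is periodic and not constant in
    time.
  \end{enumerate}
\end{thm}

\begin{thm}[Regularity and convergence]
  \label{thm:close}
  There are $\epsilon, \lambda, C > 0$, depending only on $\Omega$,
  such that the following holds for every reaction
  \eqref{eq:reaction}, in any dimension. Assume that
  \begin{equation}
    \label{eq:close}
    \max_i d_i \leq (1+\epsilon) \min_i d_i .
  \end{equation}
  Then every solution with admissible data is global and uniformly
  bounded. Moreover:
  \begin{enumerate}
  \item[(i)] In the open case, for each solution there is $K$ such
    that
    \begin{equation*}
      \|a(t) - a_\infty\|_\infty \leq K e^{-\lambda d_1 t}
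      \qquad \text{for all } t \geq 0.
    \end{equation*}
  \item[(ii)] In the closed case, if
    $a_0 \in \mathcal{C}^2(\overline\Omega)$ satisfies
    \eqref{eq:neumann}, then
    \begin{equation*}
      \sup_{t \geq 0} \max_i \frac{\|a_i(t)\|_\infty}{\alpha_i}
      \leq C \left(
        \max_i \frac{\|a_{i,0}\|_{\mathcal{C}^2}}{\alpha_i}
        + \frac{\|R(a_0)\|_\infty}{d_1} \right).
    \end{equation*}
  \end{enumerate}
\end{thm}

For data with $R(a_0) = 0$ the bound in (ii) is linear in the data and
does not involve the rate constants, so it survives the fast reaction
limit. This applies in particular to the four-species model
$A_1 + A_3 \rightleftharpoons A_2 + A_4$ of \cite{CC}.

These results have the following limitations:
\begin{enumerate}
\item Theorem \ref{thm:close} does not settle global regularity for
  arbitrary diffusion coefficients. Theorem \ref{thm:oscillations}
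  shows that its part (i) is false without some restriction on them.
\item Theorem \ref{thm:oscillations} does not cover the four-species
  model, and we do not know whether its steady state can be unstable.
  In dimension $d = 1$ we need more reactants (Remark
  \ref{rem:one-d}).
\item The boundary data are not explicit, and we do not determine the
  stability of the periodic solutions.
\end{enumerate}
The use of three different diffusion coefficients is necessary, by
Lemma \ref{lem:no-real}.

\paragraph{Perturbation of eigenvalues.}

We use the following standard fact several times.

\begin{lem}
  \label{lem:perturbation}
  Let $P_n(s)$ and $P(s)$ be holomorphic families of operators of the
  form identity plus compact, with $P_n \to P$ in norm, locally
  uniformly in $s$. Let $s_*$ be an isolated point of the set where
  $P$ is not invertible. Then for large $n$ there are $s_n \to s_*$
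  such that $P_n(s_n)$ has a nontrivial kernel. In particular, nonzero
  eigenvalues of compact operators persist under compact perturbations
  of small norm.
\end{lem}

\begin{proof}
  On a small circle around $s_*$ the inverses $P_n^{-1}$ are uniformly
  bounded for large $n$. If $P_n$ were invertible on the whole disc
  along a subsequence, the maximum modulus principle would bound
  $P_n(s_*)^{-1}$, and $P(s_*)$ would be invertible. The Fredholm
  alternative concludes the proof.
\end{proof}

\paragraph{Hopf bifurcation.}

We need a version of Hopf's theorem which requires neither simple
eigenvalues nor a nonresonance condition. It is due to Chow,
Mallet-Paret and Yorke \cite{CMY}; see also \cite{Ize}.

\begin{lem}
  \label{lem:hopf}
  Let $f(\mu, y)$ be a $\mathcal{C}^3$ family of vector fields near
  $(\mu_*, 0) \in \R \times \R^n$ with $f(\mu, 0) = 0$. Assume that
  $D_y f(\mu_*, 0)$ is invertible, that $D_y f(\mu, 0)$ has no
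  eigenvalue on the imaginary axis for $\mu \neq \mu_*$, and that the
  number of its eigenvalues with positive real part, counted with
  multiplicity, is different for $\mu < \mu_*$ and $\mu > \mu_*$. Then
  every neighbourhood of $(\mu_*, 0)$ contains a nonconstant periodic
  orbit of $\dot y = f(\mu, y)$.
\end{lem}

\section{Linearised system and fast reaction limit}
\label{sec:linearised}

Sections \ref{sec:linearised}--\ref{sec:oscillations} concern the open
system. Let $h_i$ be the harmonic function with boundary values
$d_i g_i/\gamma_i$. Choosing $g$ is the same as choosing harmonic
functions $h_i$, smooth on $\overline\Omega$, which are positive for
$i \leq \ell$ and negative for $i > \ell$.

\begin{lem}
  \label{lem:steady}
  There is exactly one steady state. It is smooth and has the form
  $d_i u_{i,\infty} = h_i - w$, with
  \begin{equation}
    \label{eq:w-bounds}
    \max_{i > \ell} h_i < w < \min_{i \leq \ell} h_i
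    \qquad \text{on } \overline\Omega.
  \end{equation}
\end{lem}

\begin{proof}
  A function $u$ is a steady state if and only if
  $d_i u_i = h_i - w$ for all $i$, where
  \begin{equation}
    \label{eq:w}
    -\Delta w = r\left( \frac{h_1 - w}{d_1}, \dots,
      \frac{h_I - w}{d_I} \right),
    \qquad w = 0 \text{ on } \partial\Omega.
  \end{equation}
  The right hand side is locally Lipschitz and nonincreasing in $w$,
  so the comparison principle holds and there is at most one solution.
  Each $h_i$ is a supersolution if $i \leq \ell$ and a subsolution if
  $i > \ell$. This gives existence and, by the strong maximum
  principle, \eqref{eq:w-bounds}. In that range the nonlinearity is a
  polynomial, so $w$ is smooth.
\end{proof}

\begin{lem}
  \label{lem:no-real}
  The operator $\cL$ has no eigenvalue in $[0, \infty)$. If the $d_i$
  take at most two values, it has no eigenvalue with nonnegative real
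  part.
\end{lem}

\begin{proof}
  Let $\cL z = \sigma z$ with $z \neq 0$, and call
  $\rho := -\sum_j \kappa_j z_j$, so that
  $(\sigma - d_i \Delta) z_i = \rho$ for all $i$.

  Assume that $\sigma \geq 0$ and take $z$ real. Then
  $\zeta := G\rho$ is not zero, and after a change of sign it has a
  positive maximum at some $x_0 \in \Omega$. The function
  $y_i := \zeta - d_i z_i$ vanishes on $\partial\Omega$ and solves
  $(\sigma - d_i \Delta) y_i = \sigma \zeta$. By the strong maximum
  principle $y_i < \zeta(x_0)$ in $\Omega$. Hence $z_i(x_0) > 0$ for
  all $i$, and $\rho(x_0) < 0$. This contradicts
  $\rho(x_0) = -\Delta\zeta(x_0) \geq 0$.

  Assume now that $\re\sigma \geq 0$ and that all $d_i$ belong to
  $\{D, D'\}$. Components with the same diffusion coefficient
  coincide, so we have two functions $y, y'$ and weights
  $\kappa, \kappa' \geq 0$ with
  \begin{equation*}
    (\sigma - D\Delta) y = (\sigma - D'\Delta) y'
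    = -\kappa y - \kappa' y'.
  \end{equation*}
  Kato's inequality gives
  $-D\Delta|y| \leq \kappa'|y'| - \kappa|y|$ and
  $-D'\Delta|y'| \leq \kappa|y| - \kappa'|y'|$. Thus $D|y| + D'|y'|$
  is subharmonic and vanishes on the boundary, which forces $z = 0$.
\end{proof}

For $j \leq \ell$ we define the open set
\begin{equation*}
  \Omega_j := \{ x \in \Omega : h_j(x) < h_i(x)
  \text{ for all } i \leq \ell,\ i \neq j \},
\end{equation*}
and we write $j(x) := j$ for $x \in \Omega_j$. This is the region
where $A_j$ is the limiting reactant.

\begin{lem}
  \label{lem:fast}
  Assume that the sets $\Omega_j$ cover $\Omega$ up to a null set. As
  $k_f \to \infty$, with all other data fixed, $(-\cL)^{-1}$ converges
  in the operator norm of $(L^p(\Omega))^I$ to the compact operator
  \begin{equation}
    \label{eq:T}
    (\cT f)_i(x) := \frac{(G f_i)(x) - (G f_{j(x)})(x)}{d_i}.
  \end{equation}
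\end{lem}

\begin{proof}
  Write $k := k_f \geq 1$, $V_i := \kappa_i/d_i$ and
  $V := \sum_i V_i$. Fix $x_0 \in \Omega_j$, denote by $B_\tau$ the
  ball of radius $\tau$ centred at $x_0$, and take $\rho > 0$ with
  $\overline{B_{4\rho}} \subseteq \Omega_j$. Constants do not depend
  on $k$.

  \medskip\noindent
  \textbf{Step 1: the steady state.} We show that
  \begin{equation}
    \label{eq:V}
    V \to \infty \quad \text{and} \quad V_j/V \to 1
    \qquad \text{uniformly on } B_{2\rho}.
  \end{equation}
  Call $y := h_j - w > 0$, so that $\Delta y = R(a_\infty)$. By
  \eqref{eq:w-bounds} all concentrations are bounded above. On
  $B_{4\rho}$ the reactants $i \neq j$ are also bounded below, since
  $h_i - w \geq h_i - h_j$. Hence
  \begin{equation*}
    \Delta y \geq c k y^{\alpha_j} - C \qquad \text{on } B_{4\rho}.
  \end{equation*}
  Given $x' \in B_{3\rho}$ and $\varepsilon > 0$, we compare $y$ with
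  $\varepsilon + C' |x - x'|^2$ on the ball $|x - x'| < \rho$, with
  $C'$ so large that this function exceeds $y$ on the boundary. It is
  a supersolution for large $k$. Therefore $y \to 0$ uniformly on
  $B_{3\rho}$.

  For $i > \ell$ it follows that $w - h_i = h_j - h_i - y \geq c$ for
  large $k$, so
  \begin{equation*}
    \Delta y \leq C k y^{\alpha_j} - c \qquad \text{on } B_{3\rho}.
  \end{equation*}
  For $x' \in B_{2\rho}$ and small $c' > 0$, the function
  $c' k^{-1/\alpha_j} (\rho^2 - |x - x'|^2)$ is a subsolution on
  $|x - x'| < \rho$. Thus $k y^{\alpha_j} \geq c$ on $B_{2\rho}$. On
  that ball we obtain
  $V_j \geq c k y^{\alpha_j - 1} \geq c/y \to \infty$, while
  $V_i \leq C y V_j$ for the other reactants and $V_i \leq C$ for
  $i > \ell$. This proves \eqref{eq:V}.

  \medskip\noindent
  \textbf{Step 2: the inverse.} Let $\|f\|_p \leq 1$ and
  $z := (-\cL)^{-1} f$, which exists by Lemma \ref{lem:no-real}. Then
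  $d_i z_i = G f_i - \omega$, where $\omega := G \sum_i \kappa_i z_i$
  solves
  \begin{equation*}
    -\Delta\omega + V\omega = V\psi,
    \qquad \psi := \sum_{i=1}^I \frac{V_i}{V}\, G f_i.
  \end{equation*}
  Since $p > d$, the functions $G f_i$ are bounded in
  $\mathcal{C}^1(\overline\Omega)$ by a constant $C_0$, and the
  maximum principle gives $|\omega| \leq C_0$. Fix $\tau \leq \rho$.
  By \eqref{eq:V}, for large $k$ we have
  $|\psi - G f_j(x_0)| \leq 2 C_0 \tau$ on $B_\tau$, and
  \begin{equation*}
    G f_j(x_0) \pm C_0 \left( 3\tau
      + \frac{2|x - x_0|^2}{\tau^2} \right)
  \end{equation*}
  are a supersolution and a subsolution there. Hence
  $|\omega(x_0) - G f_j(x_0)| \leq 3 C_0 \tau$ for all $k$ above a
  threshold independent of $f$. So
  $\sup_{\|f\|_p \leq 1} |\omega(x) - G f_{j(x)}(x)|$ is bounded and
  tends to $0$ almost everywhere. Dominated convergence finishes the
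  proof.
\end{proof}

\section{Instability of the limit operator}
\label{sec:limit}

In this section we prove the following result.

\begin{prp}
  \label{prp:unstable}
  Let $d \geq 2$, $\ell \geq 3$ and $N \geq 1$. There is
  $\eta = \eta(\Omega, N) > 0$ such that, under \eqref{eq:separated},
  one can choose the $h_i$ so that Lemma \ref{lem:fast} applies and
  $\cT$ has $N$ distinct eigenvalues with negative real part.
\end{prp}

\subsection{A periodic problem on the line}

The phase lag mentioned in the introduction comes from a scalar
equation.

\begin{lem}
  \label{lem:cell}
  There are bounded, measurable, $2$-periodic functions $m \geq 2$ and
  $b \geq 0$ on $\R$ with the following property. For $\re s > 0$ let
  $\chi_s$ be the periodic solution of
  \begin{equation}
    \label{eq:cell}
    -\chi_s'' + s\, m\, \chi_s = b .
  \end{equation}
  Then the holomorphic function
  $\Phi(s) := \frac12 \int_{-1}^1 \chi_s$ has a zero in
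  $\{\re s > 0\}$, but is not identically zero.
\end{lem}

\begin{proof}
  Existence, uniqueness and holomorphy in $s$ follow from the
  Lax--Milgram lemma. Take
  \begin{equation*}
    q := \frac{3 + \ii}{2},
    \qquad
    s_0 := \frac{q(q-1)}{2} = \frac14 + \frac{\ii}{2},
  \end{equation*}
  and define on $[-1,1]$
  \begin{equation*}
    m_\varepsilon(x) := \frac{2}{\max\{|x|, \varepsilon\}^2}
    \quad (0 \leq \varepsilon < 1),
    \qquad
    \psi_0(x) := \frac{x^2 - \frac{2}{q} |x|^q}{2 s_0 - 2}.
  \end{equation*}
  Since $\psi_0'(\pm 1) = 0$ and $\re q = 3/2$, the periodic extension
  of $\psi_0$ is $\mathcal{C}^1$ and has a locally integrable second
  derivative. It satisfies $-\psi_0'' + s_0 m_0 \psi_0 = 1$.

  For $\varepsilon > 0$ let $\psi_\varepsilon$ be the periodic
  solution of
  $-\psi_\varepsilon'' + s_0 m_\varepsilon \psi_\varepsilon = 1$. The
  difference $e := \psi_\varepsilon - \psi_0$ solves
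  \begin{equation*}
    -e'' + s_0 m_\varepsilon e = s_0 (m_0 - m_\varepsilon) \psi_0,
  \end{equation*}
  and the right hand side has $L^1$ norm $O(\varepsilon^{1/2})$ on a
  period. Testing with $\bar e$ and taking real parts gives
  $\|e\|_{H^1}^2 \leq C \varepsilon^{1/2} \|e\|_\infty$. Hence
  $\psi_\varepsilon \to \psi_0$ uniformly.

  As $x \to 0^+$,
  \begin{equation*}
    \psi_0(x) = \frac{x^{3/2}\, e^{\frac{\ii}{2} \log x}}{q(1 - s_0)}
    \big( 1 + O(x^{1/2}) \big),
  \end{equation*}
  so $\psi_0$ winds around the origin infinitely many times. We can
  therefore pick three points of $(0,1)$ whose images are the vertices
  of a triangle with $0$ in its interior. For small $\varepsilon$ the
  averages of $\psi_\varepsilon$ over three short intervals around
  these points have the same property. So some positive combination
  $b$ of the indicator functions of these intervals satisfies
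  $\int_{-1}^1 b\, \psi_\varepsilon = 0$.

  Set $m := m_\varepsilon$ and extend $m$ and $b$ periodically.
  Multiplying \eqref{eq:cell} by $\psi_\varepsilon$ and integrating by
  parts gives $2\Phi(s_0) = \int_{-1}^1 b\, \psi_\varepsilon = 0$.
  Finally, $\Phi(s) > 0$ for real $s > 0$ by the maximum principle.
\end{proof}

\subsection{A layered system}

For a bounded $2 \times 2$ matrix field $M$ on $\Omega$, consider the
problem
\begin{equation}
  \label{eq:M}
  \Delta F = \sigma M(x) F, \qquad F \in (H^1_0(\Omega))^2 .
\end{equation}
We call $M$ \emph{unstable} if \eqref{eq:M} has nontrivial solutions
for $N$ distinct values of $\sigma$ with $\re\sigma > 0$.
Equivalently, the compact operator $F \mapsto G(MF)$ on
$(H^1_0(\Omega))^2$ has $N$ distinct eigenvalues with negative real
part. Positive multiples of an unstable field are unstable.

Products of two functions in the unit ball of $H^1_0(\Omega)$ form a
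precompact subset of $L^1(\Omega)$. Hence weak-$*$ convergence
$M_n \rightharpoonup M$ in $L^\infty$ implies norm convergence of the
corresponding operators. By Lemma \ref{lem:perturbation},
\begin{equation}
  \label{eq:open}
  M_n \rightharpoonup M \text{ and } M \text{ unstable}
  \quad \Longrightarrow \quad
  M_n \text{ unstable for large } n.
\end{equation}

For a periodic function $f$ on $\R$ we write
$f^\delta(x) := f(x_1/\delta)$.

\begin{lem}
  \label{lem:layered}
  Take $m$ and $b$ from Lemma \ref{lem:cell}, and multiply $b$ by a
  sufficiently large constant. Then for all small $\delta > 0$ the
  field
  \begin{equation*}
    M_0 :=
    \begin{pmatrix}
      m^\delta - 1 & \ 1 - m^\delta + \delta^2 b^\delta \\
      -1 & 1
    \end{pmatrix}
  \end{equation*}
  is unstable.
\end{lem}

\begin{proof}
  Put $F = (Y + \delta^2 Z,\, Y)$ and $\sigma = s/\delta^2$. Then
  \eqref{eq:M} with $M = M_0$ is equivalent to
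  \begin{equation*}
    -\Delta Y = s Z,
    \qquad
    (-\delta^2 \Delta + s\, m^\delta) Z = -s\, b^\delta Y.
  \end{equation*}
  For $\re s > 0$ define
  $S_\delta(s) Y := (-\delta^2 \Delta + s\, m^\delta)^{-1} (b^\delta Y)$,
  with Dirichlet conditions. Eliminating $Z$, we must find values of
  $s$ for which
  \begin{equation*}
    P_\delta(s) := \Id + s^2\, G\, S_\delta(s)
  \end{equation*}
  has a nontrivial kernel in $H^1_0(\Omega)$. This is a holomorphic
  family of compact perturbations of the identity.

  We find its limit by the usual corrector argument of periodic
  homogenisation \cite{BLP}. The constants below are locally uniform
  in $s$. Let $e := S_\delta(s) Y - \chi_s^\delta Y$, which belongs to
  $H^1_0(\Omega)$. Using \eqref{eq:cell}, for every
  $\varphi \in H^1_0(\Omega)$ we have
  \begin{equation*}
    \int_\Omega \big( \delta^2 \nabla e \cdot \nabla\varphi
    + s\, m^\delta e\, \varphi \big) \dd x
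    = \int_\Omega \big( \delta\, (\chi_s')^\delta\, \partial_1 Y\, \varphi
    - \delta^2 \chi_s^\delta\, \nabla Y \cdot \nabla\varphi \big) \dd x.
  \end{equation*}
  The choice $\varphi = \bar e$ yields
  \begin{equation*}
    \delta^2 \|\nabla e\|_2^2 + \|e\|_2^2
    \leq C \delta \|\nabla Y\|_2
    \big( \|e\|_2 + \delta \|\nabla e\|_2 \big),
  \end{equation*}
  so $\|e\|_2 \leq C \delta \|\nabla Y\|_2$. Also,
  $\chi_s^\delta - \Phi(s) = \delta\, \partial_1 (\Xi^\delta)$ for a
  bounded periodic function $\Xi$. An integration by parts then gives
  $\|(\chi_s^\delta - \Phi(s)) Y\|_{H^{-1}} \leq C \delta \|\nabla Y\|_2$.
  Together these estimates show that
  \begin{equation*}
    P_\delta(s) \longrightarrow P(s) := \Id + s^2 \Phi(s)\, G
  \end{equation*}
  in norm as $\delta \to 0$, locally uniformly in $\{\re s > 0\}$.

  The operator $P(s)$ fails to be invertible exactly when
  $-s^2 \Phi(s)$ is a Dirichlet eigenvalue of $-\Delta$. The function
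  $s^2 \Phi(s)$ is not constant, so these points are isolated. It also
  has a zero, so its range contains a neighbourhood of $0$. Since
  $\Phi$ is linear in $b$, after multiplying $b$ by a large constant
  the range of $-s^2 \Phi(s)$ contains $N$ distinct Dirichlet
  eigenvalues. Lemma \ref{lem:perturbation} gives the result.
\end{proof}

\subsection{Choice of the boundary data}

\begin{proof}[Proof of Proposition \ref{prp:unstable}]
  Given weights $\theta_1, \theta_2, \theta_3 \geq 0$ on $\Omega$ with
  sum $1$, define $M(\theta)$ by
  \begin{equation}
    \label{eq:M-theta}
    (M(\theta) F)_i := \frac{F_i}{d_i}
    - \left( \frac{1}{d_i} - \frac{1}{d_3} \right)
    (\theta_1 F_1 + \theta_2 F_2),
    \qquad i = 1, 2.
  \end{equation}
  Since $M(\theta)$ is affine in $\theta$, property \eqref{eq:open}
  applies to weak-$*$ convergent sequences of weights.

  \medskip\noindent
  \textbf{Step 1: unstable weights.} Fix $m$, $b$ and $\delta$ as in
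  Lemma \ref{lem:layered}, with $\delta^2 \|b\|_\infty < 1$. They
  depend only on $\Omega$ and $N$. Set
  \begin{equation*}
    \theta_2 := \frac{d_1}{d_2} (m^\delta - 1 - \delta^2 b^\delta),
    \qquad
    \theta_3 := \frac{d_1}{d_2}\, \delta^2 b^\delta,
    \qquad
    \theta_1 := 1 - \theta_2 - \theta_3.
  \end{equation*}
  Under \eqref{eq:separated} with small $\eta$ these weights are
  nonnegative, and substitution in \eqref{eq:M-theta} gives
  $\|d_2 M(\theta) - M_0\|_\infty \leq C \eta$. Hence $M(\theta)$ is
  unstable if $\eta = \eta(\Omega, N)$ is small enough.

  \medskip\noindent
  \textbf{Step 2: layers.} The weights depend only on $x_1$. Divide an
  interval containing the projection of $\overline\Omega$ on the
  $x_1$-axis into $n$ equal parts. Divide each part $J$ into three
  intervals of lengths $\int_J \theta_1$, $\int_J \theta_2$,
  $\int_J \theta_3$, and label them $1$, $2$, $3$. As $n \to \infty$
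  the indicator function of the layers with label $j$ converges
  weak-$*$ to $\theta_j$. So we may replace $\theta$ by these
  indicator functions, for some large $n$, and $M(\theta)$ stays
  unstable.

  \medskip\noindent
  \textbf{Step 3: harmonic functions.} Shrink the labelled intervals
  slightly to disjoint closed intervals $J_k$, and take $L$ with
  $|x_2| \leq L$ on $\Omega$. The union of the rectangles
  $J_k \times [-L, L]$ is a compact subset of $\C$ with connected
  complement. By Runge's theorem, for $j = 1, 2, 3$ there is a
  polynomial in $x_1 + \ii x_2$ which is within $1/3$ of $0$ on the
  rectangles with label $j$, and within $1/3$ of $1$ on the others.

  Let $h_j$ be its real part, which is harmonic on $\R^d$. On a
  rectangle with label $j$, the function $h_j$ is strictly the
  smallest of the three. Adding nearly equal large constants, we keep
  this property and make $h_1, h_2, h_3$ pairwise distinct and
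  positive on $\overline\Omega$. For $3 < i \leq \ell$ let $h_i$ be a
  constant larger than $\max_{\overline\Omega} h_1$, and for
  $i > \ell$ let $h_i := -1$.

  Distinct polynomials agree only on a null set, so $\Omega_1$,
  $\Omega_2$, $\Omega_3$ cover almost all of $\Omega$. Their indicator
  functions agree with the weights of Step 2 outside the gaps between
  the $J_k$, and these gaps are as small as we like. By
  \eqref{eq:open} we can arrange that $M(\theta)$ is unstable for
  $\theta_j = \mathbf{1}_{\Omega_j}$.

  \medskip\noindent
  \textbf{Step 4: eigenvectors of $\cT$.} Let $F \neq 0$ solve
  \eqref{eq:M} for this $M(\theta)$, with $\re\sigma > 0$. It is
  bounded, by elliptic regularity. Put $F_3 := 0$ and
  \begin{equation*}
    z_i(x) := \frac{F_i(x) - F_{j(x)}(x)}{d_i}, \qquad i = 1, 2, 3.
  \end{equation*}
  Then $z_i - z_3 = (M(\theta) F)_i$ for $i = 1, 2$, so
  $G(z_i - z_3) = -F_i/\sigma$ for $i = 1, 2, 3$. This shows that
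  $(z_1, z_2, z_3) \neq 0$ and, since $j(x) \leq 3$, that
  $(\cT z)_i = -z_i/\sigma$ for $i \leq 3$. For $i > 3$ the same
  equation reads
  \begin{equation*}
    \Big( \frac{d_i}{\sigma} + G \Big) z_i = G z_{j(x)} .
  \end{equation*}
  It has a solution because the spectrum of $G$ lies in $[0, \infty)$.
  Thus $-1/\sigma$ is an eigenvalue of $\cT$.
\end{proof}

\begin{rem}
  \label{rem:one-d}
  The assumption $d \geq 2$ was used only in Step 3. If $d = 1$, let
  $\ell_0$ be the number of layers of Step 2 which meet $\Omega$. For
  $\ell \geq \ell_0$, assign one reactant to each layer, with the
  diffusion coefficient given by its label. Take for the corresponding
  $h_i$ the affine pieces of a positive concave function with corners
  exactly between the layers. Step 4 again gives eigenvectors, by
  repeating $z_j$ for all reactants with label $j$. So the conclusions
  of Theorem \ref{thm:oscillations} also hold on an interval, for
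  reactions with enough reactants and suitable $d_i$.
\end{rem}

\section{Sustained oscillations}
\label{sec:oscillations}

\begin{proof}[Proof of Theorem \ref{thm:oscillations}]
  Take $\eta$ and the $h_i$ from Proposition \ref{prp:unstable}, and
  set $g_i := \gamma_i h_i/d_i > 0$.

  \medskip\noindent
  \textbf{Proof of (i).} By Lemmas \ref{lem:fast} and
  \ref{lem:perturbation}, for large $k_f$ the operator $(-\cL)^{-1}$
  has $N$ distinct eigenvalues with negative real part. Their negative
  reciprocals are eigenvalues of $\cL$. We fix such a $k_f$.

  \medskip\noindent
  \textbf{Proof of (ii).} We use the standard argument based on
  backward uniqueness; see \cite{Henry}. Let $\Psi$ be the time-one
  map of \eqref{eq:u}, defined on an open set of data. It is
  $\mathcal{C}^1$ near data with positive concentrations. Its
  derivative at $u_\infty$ is the compact operator $e^{\cL}$ on the
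  space $X$ of continuous $\R^I$-valued functions vanishing on
  $\partial\Omega$.

  By (i) there are an invariant splitting $X = X_+ \oplus X_-$ with
  $X_+ \neq \{0\}$, an equivalent norm, and numbers
  $1 < \beta_- < \beta_+$ such that
  \begin{equation*}
    \|e^{\cL} z_+\| \geq \beta_+ \|z_+\|,
    \qquad
    \|e^{\cL} z_-\| \leq \beta_- \|z_-\|
    \qquad \text{for } z_\pm \in X_\pm.
  \end{equation*}
  Let $U$ be a small closed ball around $u_\infty$. If the difference
  $z$ of two points of $U$ satisfies $\|z_+\| \geq \|z_-\|$, then so
  does the difference of their images, and $\|z_+\|$ grows at least by
  a fixed factor larger than $1$. Consider the closed set
  \begin{equation*}
    W := \{ u : \Psi^n(u) \in U \text{ for all } n \geq 0 \}.
  \end{equation*}
  By the above, differences of points of $W$ lie in the closed cone
  $\Gamma := \{ \|z_+\| \leq \|z_-\| \} \neq X$.

  The limit of a convergent solution is a steady state, so it is
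  $u_\infty$. The initial condition of such a solution thus belongs to
  some $\Psi^{-n}(W)$. This set is relatively closed in the open
  domain of $\Psi^n$, so it is enough to show that it has no interior.
  Otherwise it would contain a neighbourhood of some $u_0$ with
  positive concentrations, and the range of $D\Psi^n(u_0)$ would lie
  in $\Gamma$.

  However, this range is dense in $X$. Indeed, take a measure which
  annihilates it as the datum at time $n$ for the adjoint linearised
  system. The solution is in $L^2$ for $t < n$ and vanishes at
  $t = 0$. The adjoint system is a diagonal heat system with bounded
  zero-order terms, so backward uniqueness \cite{BT} shows that the
  solution, and hence the measure, is zero.

  \medskip\noindent
  \textbf{Proof of (iii).} For $\mu \in [0,1]$ let $\cL_\mu$ be the
  linearised operator for the rates $\mu k_f$, $\mu k_b$. The
  linearisation of \eqref{eq:w} has the form $-\Delta + V$ with
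  $V \geq 0$, and is invertible. By the implicit function theorem, the
  steady state and the coefficients of $\cL_\mu$ are analytic in
  $\mu$.

  Let $S$ be the set of those $\mu$ for which the spectrum of
  $\cL_\mu$ lies in $\{\re\sigma < 0\}$. It is open in $[0,1]$,
  contains $0$, and by (i) misses a neighbourhood of $1$. Hence
  $\mu_* := \sup S$ lies in $(0,1) \setminus S$. The operator
  $\cL_{\mu_*}$ has no eigenvalue with positive real part, and it has
  a finite number $n \geq 1$ of eigenvalues on the imaginary axis,
  counted with multiplicity. By Lemma \ref{lem:no-real} none of them
  is $0$.

  For $\mu$ near $\mu_*$ they continue to the eigenvalues
  $\sigma_1, \dots, \sigma_n$ of a real $n \times n$ matrix which is
  analytic in $\mu$, and the rest of the spectrum stays in the left
  half-plane. The function
  \begin{equation*}
    \Pi(\mu) := \prod_{j,k=1}^n (\sigma_j + \sigma_k)
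  \end{equation*}
  is a polynomial in the entries of this matrix, so it is analytic. It
  does not vanish on $S$, hence its zero at $\mu_*$ is isolated. It
  does vanish whenever some $\sigma_j$ is on the imaginary axis,
  because then $-\sigma_j = \bar\sigma_j$ is also an eigenvalue.

  Therefore no eigenvalue is on the imaginary axis for
  $\mu \neq \mu_*$ close to $\mu_*$, and the number of eigenvalues
  with positive real part is constant on each side. By the definition
  of $\mu_*$, it is zero on the left and positive on the right.

  The nonlinearity is a polynomial, so the centre manifold theorem
  with parameters \cite{Henry, VI} applies in $W^{1,p}_0$. It gives a
  $\mathcal{C}^3$ family of vector fields on $\R^n$ which vanish at
  $0$, have the eigenvalues $\sigma_j$ there, and whose small orbits
  are solutions of \eqref{eq:u}. Lemma \ref{lem:hopf} provides
  nonconstant periodic solutions for values of $\mu$ arbitrarily close
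  to $\mu_*$. They are classical by parabolic regularity, and their
  concentrations are positive because they are uniformly close to the
  steady state.
\end{proof}

\begin{rem}
  For reaction \eqref{eq:example} the values of the rate constants are
  immaterial. Multiplying all concentrations by $\Lambda$ divides
  $k_f$ by $\Lambda^2$ and leaves $k_b$ unchanged, while a parabolic
  rescaling multiplies both by the same factor. So for any given
  $k_f, k_b > 0$ there are periodic solutions in a suitable dilation
  of $\Omega$.
\end{rem}

\section{Regularity and convergence for close diffusion coefficients}
\label{sec:close}

We treat both boundary conditions together. The proof of Theorem
\ref{thm:close} combines two estimates in a Hölder norm in time. The
differences $u_i - u_1$ solve linear equations and are controlled by
$\epsilon$ times $u_1$. Conversely, the comparison principle controls
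$u_1$ by these differences, however large $r$ is.

Rescaling time, we assume that $d_1 = 1$, so that
$|d_i - 1| \leq \epsilon \leq 1/2$. All constants in this section
depend only on $\Omega$. Let $E$ be $\mathcal{C}(\overline\Omega)$ in
the closed case, and its subspace of functions vanishing on
$\partial\Omega$ in the open case, with the supremum norm $\|\cdot\|$.
The Laplacian $A$ with the corresponding homogeneous boundary
condition generates an analytic contraction semigroup on $E$
\cite{Lunardi}. Due to the spectral gap there is $\lambda > 0$ with
\begin{equation}
  \label{eq:semigroup}
  \|A^n e^{sA}\| \leq C s^{-n} e^{-4\lambda s}, \qquad s > 0,
\end{equation}
for $n = 1, 2$, and also for $n = 0$ in the open case. We take $\rho$
with $|x| \leq \rho$ on $\Omega$ and reduce $\lambda$ so that
$\lambda \leq d/\rho^2$. Then we set
\begin{equation*}
  (\beta, \phi) := (0,\, 1) \ \text{ in the closed case},
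  \qquad
  (\beta, \phi) := \Big( \lambda,\, 2 - \frac{|x|^2}{\rho^2} \Big)
  \ \text{ in the open case}.
\end{equation*}
In both cases $1 \leq \phi \leq 2$, and $e^{-\beta t} \phi$ is a
supersolution of the heat equation with our boundary condition.

A function $v \colon [0,T] \to E$ with $v(0) = 0$ is always extended
by $0$ for $t < 0$. We write
\begin{equation*}
  D_\tau v(t) := v(t) - v(t - \tau),
  \qquad
  [v] := \sup_{t \leq T,\ 0 < \tau \leq 1}
  \frac{e^{\beta t}\, \|D_\tau v(t)\|}{\tau^{1/2}}.
\end{equation*}
The next lemma is a weighted form of classical maximal regularity in
Hölder spaces \cite{Sinestrari, Lunardi}. We include the proof because
the constant must not depend on $T$.

\begin{lem}
  \label{lem:holder}
  Let $v \in \mathcal{C}^1([0,T], E) \cap \mathcal{C}([0,T], D(A))$
  with $v(0) = 0$. Put $K(s) := d_i A e^{s d_i A}$ and
  \begin{equation*}
    Q_i v(t) := \int_0^t K(s)\, v(t - s) \dd s.
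  \end{equation*}
  Then $[Q_i v] \leq C [v]$.
\end{lem}

\begin{proof}
  We may assume that $[v] = 1$. Adding increments of length at most
  $1$ gives
  \begin{equation}
    \label{eq:long}
    \|v(t) - v(t - s)\| \leq C e^{-\beta (t - s)} (s^{1/2} + s),
    \qquad s > 0.
  \end{equation}
  We split
  $D_\tau Q_i v(t) = \int_0^\infty K(s) D_\tau v(t - s) \dd s$ at
  $s = \tau$. The first part equals
  \begin{equation*}
    \int_0^\tau K(s) \big( D_\tau v(t - s) - D_\tau v(t) \big) \dd s
    + (e^{\tau d_i A} - \Id) D_\tau v(t).
  \end{equation*}
  The difference in the integral is $D_s v(t - \tau) - D_s v(t)$,
  whose norm is at most $C e^{-\beta t} s^{1/2}$. By
  \eqref{eq:semigroup}, the first part is bounded by
  $C e^{-\beta t} \tau^{1/2}$.

  For the second part, note that $D_\tau v(t - s) = -W'(s)$, where
  \begin{equation*}
    W(s) := \int_{t - s - \tau}^{t - s} \big( v(t') - v(t) \big) \dd t'.
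  \end{equation*}
  For $s \geq \tau$, \eqref{eq:long} gives
  $\|W(s)\| \leq C \tau e^{-\beta(t - s)} (s^{1/2} + s)$. Integrating
  by parts, the second part is
  $K(\tau) W(\tau) + \int_\tau^\infty K'(s) W(s) \dd s$. By
  \eqref{eq:semigroup} its norm is at most
  \begin{equation*}
    C e^{-\beta t} \left( \tau^{1/2}
      + \tau \int_\tau^\infty \frac{s^{1/2} + s}{s^2}\,
      e^{-\lambda s} \dd s \right)
    \leq C e^{-\beta t} \tau^{1/2}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:close}]
  Let $T$ be smaller than the maximal existence time, and call
  $v_i := u_i - u_i(0)$. After moving the initial time slightly
  forward, the $v_i$ have the regularity required in Lemma
  \ref{lem:holder}. For the data in (ii) this holds without any shift.
  In particular all seminorms below are finite. Put
  \begin{equation*}
    f_i := \partial_t u_i(0) \in E,
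    \qquad J := \max_i \|f_i\|,
    \qquad e_i := v_i - v_1,
    \qquad H := \max_i\, [e_i].
  \end{equation*}
  Equation \eqref{eq:u} becomes
  \begin{equation}
    \label{eq:v}
    \partial_t v_i = d_i A v_i + f_i - \big( r(u) - r(u(0)) \big).
  \end{equation}

  \medskip\noindent
  \textbf{Step 1: the linear estimate.} The reaction cancels in the
  equation for $e_i$:
  \begin{equation*}
    \partial_t e_i = d_i A e_i + (d_i - 1) A v_1 + f_i - f_1.
  \end{equation*}
  By Duhamel's formula,
  \begin{equation*}
    e_i(t) = \int_0^t e^{s d_i A} (f_i - f_1) \dd s
    + \frac{d_i - 1}{d_i}\, Q_i v_1(t).
  \end{equation*}
  Since $\|e^{s d_i A}\| \leq C e^{-\beta s}$, Lemma \ref{lem:holder}
  gives
  \begin{equation}
    \label{eq:H}
    H \leq C J + C \epsilon\, [v_1].
  \end{equation}

  \medskip\noindent
  \textbf{Step 2: the comparison estimate.} Fix
  $0 < \tau \leq \min\{1, T\}$. On $[0, \tau]$ we have
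  $|e_i| \leq H \tau^{1/2}$. At points where $v_1 > H \tau^{1/2}$, all
  the $v_i$ are therefore positive. Since $r$ is nondecreasing,
  \eqref{eq:v} gives $\partial_t v_1 - \Delta v_1 \leq J$ at those
  points. The maximum principle, and the same argument for $-v_1$,
  yield
  \begin{equation}
    \label{eq:initial}
    \|v_1(t)\| \leq (J + H)\, \tau^{1/2}
    \qquad \text{for } 0 \leq t \leq \tau.
  \end{equation}

  On $[\tau, T]$ the function $y := D_\tau v_1$ satisfies the
  homogeneous boundary condition and
  \begin{equation*}
    \partial_t y - \Delta y = r(u(t - \tau)) - r(u(t)).
  \end{equation*}
  We compare it with
  $\bar y := (J + H)\, \tau^{1/2} e^{-\beta (t - 1)} \phi$. By
  \eqref{eq:initial}, $y \leq \bar y$ at time $\tau$. At points where
  $y > \bar y$ we have $D_\tau v_i = y + D_\tau e_i > 0$ for all $i$,
  so $\partial_t y - \Delta y \leq 0$ there. Hence $y \leq \bar y$,
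  and in the same way $-y \leq \bar y$. Together with
  \eqref{eq:initial} this proves
  \begin{equation}
    \label{eq:v1}
    [v_1] \leq C (J + H).
  \end{equation}

  \medskip\noindent
  \textbf{Step 3: conclusion.} If $\epsilon$ is small, depending only
  on $\Omega$, then \eqref{eq:H} and \eqref{eq:v1} give
  $[v_i] \leq C J$ for all $i$. That is,
  \begin{equation}
    \label{eq:final}
    \|u_i(t) - u_i(t - \tau)\| \leq C J\, e^{-\beta t} \tau^{1/2}
    \qquad \text{for } 0 < \tau \leq 1,\ \tau \leq t \leq T.
  \end{equation}
  The constant does not depend on $T$. So the solution is bounded on
  bounded time intervals, and it is global.

  In the open case $\beta = \lambda$, and summing \eqref{eq:final}
  shows that $u(t)$ converges uniformly at rate $e^{-\lambda t}$. The
  limit is a steady state, which is $u_\infty$ by Lemma
  \ref{lem:steady}. This proves boundedness and (i).

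  In the closed case, take $i \leq \ell < j$ and set
  $U := u_i - u_j$ and $P := d_i u_i - d_j u_j$. Both are comparable
  to $|u_i| + |u_j|$, and $\partial_t U = \Delta P$. Thus
  $\int_\Omega U$ is conserved, and
  $\bar P := \int_t^{t+1} P(s) \dd s$ solves the Neumann problem
  \begin{equation*}
    \Delta \bar P = U(t + 1) - U(t).
  \end{equation*}
  The right hand side is bounded by $C J$, by \eqref{eq:final}, and
  the mean of $\bar P$ is at most $C \max_k \|u_k(0)\|$. Elliptic
  estimates bound $\|\bar P\|$ by $C (J + \max_k \|u_k(0)\|)$. Using
  \eqref{eq:final} once more, the same bound holds for $\|P(t)\|$, so
  the solution is uniformly bounded. For the data in (ii) we have
  $J \leq C \max_k \|u_k(0)\|_{\mathcal{C}^2} + \|R(a_0)\|_\infty$.
  Undoing the rescaling of time gives the stated estimate.
\end{proof}

\begin{rem}
  Estimate \eqref{eq:final} uses no growth condition. It holds for any
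  smooth rate which is nondecreasing in the reactants and
  nonincreasing in the products.
\end{rem}

\end{document}
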